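\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{convention}[theorem]{Convention}

\newcommand{\F}{\mathbb F}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\kb}{\bar k}
\newcommand{\triv}{\mathbf 1}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Mor}{Mor}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\PSL}{PSL}

\begin{document}

\title{Growth of ranks of elliptic curves over function fields}
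\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study how fast the Mordell--Weil rank of a fixed elliptic curve over a function field of characteristic $p$ can grow with the degree of a field extension. When the constant field is algebraically closed, we show that the growth is at least linear for every elliptic curve. This includes ordinary constant curves, for which root numbers force no growth at all. Unless $p=2$ and $j=0$, we also show that there are irreducible Artin representations of arbitrarily large dimension whose multiplicity in the Mordell--Weil group is at least a twelfth of their dimension. Over finite constant fields the same results hold up to a logarithmic factor. The points are explicit, and come from a curve with an action of $\PSL_2(\F_q)$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Honda \cite{Hon} conjectured that the rank of a fixed abelian variety over a varying number field is at most a constant multiple of the degree of the field. Linear growth does occur. Heegner points provide it for elliptic curves over $\Q$ in anticyclotomic towers \cite{Cor,Vat}, and in odd characteristic $p$ Ulmer \cite{UlL} has shown that $y^2=x(x+1)(x+t)$ has rank $d-2$ over $\overline\F_p(t^{1/d})$ whenever $d=p^n+1$. These examples share two features: the points are predicted by functional equations of $L$-functions (see \cite{UlA} for function fields), and the rank is large because many Artin representations each contribute a bounded amount. This leaves two questions about an elliptic curve $E$.
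\begin{enumerate}
\item[(A)] Does the rank of $E$ always grow at least linearly with the degree, even when no functional equation predicts it?
\item[(B)] Can a single irreducible Artin representation of large dimension occur in the Mordell--Weil group of $E$ with multiplicity comparable to its dimension?
\end{enumerate}

In this paper we answer both questions affirmatively over function fields of odd characteristic with algebraically closed constant field, and for ordinary curves in characteristic $2$. We begin with curves in Legendre form. Call a finite separable extension $L/K$ {\em doubly transitive} if the absolute Galois group of $K$ acts doubly transitively on the $K$-embeddings of $L$. Such an extension has no intermediate fields, and all its new points belong to one irreducible representation of dimension $[L:K]-1$.

\begin{theorem}[=Theorem \ref{thm:legendre}]\label{thm:introlegendre}
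Let $K$ be a function field of odd characteristic $p$, let $q>1$ be a power of $p$, and let $E:y^2=x(x+1)(x+c)$ with $c\in K\setminus\{0,1\}$. There are infinitely many doubly transitive extensions $L/K$ of degree $q+1$ such that
$$
 \rk E(L)/E(K)\ \ge\ \frac{q}{[K(\F_q):K]}.
$$
In particular, if $\F_q\subset K$ then the rank goes up by at least $[L:K]-1$.
\end{theorem}

The parameter $c$ is arbitrary, and may be constant. For an Artin representation $\rho$ over $K$, write $m_E(\rho)$ for its multiplicity in $E(K^{\rm sep})\otimes\C$.

\begin{theorem}[=Theorem \ref{thm:growth}]\label{thm:introgrowth}
Let $E$ be an elliptic curve over a function field $K$ of characteristic $p$, with $j(E)\ne0$ if $p=2$.
\begin{enumerate}
\item Suppose that $\overline\F_p\subset K$. For all sufficiently large $d$ there is a separable extension $L/K$ of degree at most $d$, and there are irreducible Artin representations $\rho$ of arbitrarily large dimension, such that
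$$
 \rk E(L)/E(K)\ge \frac{d}{17p}\qquad\text{and}\qquad m_E(\rho)\ge\frac{\dim\rho}{12}.
$$
\item For general $K$, the same holds with the two bounds divided by $\log_p d$ and by $\log_p\dim\rho$, respectively.
\end{enumerate}
\end{theorem}

\begin{remark}
When $p=2$ and $j(E)=0$, ranks are already unbounded in extensions of bounded degree, by Elkies \cite{Elk}. So (A) has a positive answer for these curves too.
\end{remark}

The proofs replace $E$ by a curve of higher genus that maps to it in many ways, and yet is a cover of $\PP^1$ of small degree:

\begin{theorem}[see Lemma \ref{lem:action}, Proposition \ref{prop:monodromy} \& Theorem \ref{thm:steinberg}]\label{thm:introcurve}
Let $k$ be an algebraically closed field of odd characteristic $p$, let $q>1$ be a power of $p$ and let $c\in k\setminus\{0,1\}$. The equation
$$
 Z:\quad (u^q-u)(v^q-v)=c\,(u-v)^{q+1}
$$
defines a curve of genus $q^2-q-1$, on which the function $u$ has degree $q+1$. It has $q$ maps to $E:y^2=x(x+1)(x+c)$ that are linearly independent modulo constants. In particular, $E^q$ is an isogeny factor of the Jacobian of $Z$.
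\end{theorem}

The group $G=\PSL_2(\F_q)$ acts on $Z$ by simultaneous M\"obius transformations of $u$ and $v$. The quotient by a Borel subgroup is $E$, so the $q+1$ Borel subgroups give $q+1$ maps $Z\to E$. The quotient by the whole group has genus $0$. This excludes the trivial representation from the span of these maps, which must therefore be the $q$-dimensional Steinberg representation. The fields $L$ are the residue fields of the fibres of $u$.

\begin{example}
Take $q=3$, and let $u,v$ satisfy $(u^3-u)(v^3-v)=c(u-v)^4$. The curve $y^2=x(x+1)(x+c)$ has four points over $\F_3(u,v)$ with
$$
 x_\infty=-\frac{v^3-v}{u-v}\qquad\text{and}\qquad x_a=-\frac{(v^3-v)(a-u)}{(u-v)(a-v)^3}\quad(a\in\F_3).
$$
For instance,
$$
 x_0(x_0+1)(x_0+c)=\Big(\frac{u^2(v^2-1)(u-v^3)}{(u-v)^3v^3}\Big)^2 .
$$
Now fix $c$ in $K=\F_3(t)$, with $c\neq 0,1$. For a suitable $u\in K$, solving for $v$ gives a quartic extension of $K$ with no quadratic subfield, in which the rank goes up by at least $3$.
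\end{example}

\begin{remark}\label{rem:earlier}
For supersingular constant curves much more than (A) is true: their quadratic twists have unbounded rank, by Tate--Shafarevich \cite{TS}. For non-isotrivial curves in odd characteristic, (A) follows from Ulmer's theorem by base change. We know of no earlier linear lower bound for an arbitrary ordinary isotrivial curve. The large ranks found by Bouw, Diem and Scholten \cite{BDS,DS} use constant $j$-invariants that vary with the rank. Nor do we know of an earlier answer to (B) for a curve that is not supersingular; see \cite{LOT} for rank growth in $S_d$-extensions of $\Q$.

The elementary fact behind our points is that $(a-u)(a-u^q)=(a-u)^{q+1}$ is a square for $a\in\F_q$. Identities of this kind also underlie the explicit points in \cite{UlL,CHU,CUV}. Indeed, for a constant $u\in\F_{q^2}\setminus\F_q$ the equation of $Z$ becomes
$$
 1-c=\Big(\frac{v-u^q}{v-u}\Big)^{q+1},
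$$
a Kummer extension of the type used by Ulmer. What we add is the free parameter $u$, which lets the points move while $c$ stays fixed. Reading off multiplicities from quotient curves, and in particular from quotients of genus $0$, is the method of \cite{KR} and \cite[\S1]{DGKM}.
\end{remark}

\begin{remark}
Our results fall short in three respects. We do not settle the stronger problem of whether every elliptic curve over a global function field has quadratic twists of unbounded rank (see Remark \ref{rem:gonality}). We do not know whether the logarithms in Theorem \ref{thm:introgrowth}(2) can be removed. Finally, the construction says nothing about number fields.
\end{remark}

\subsection{Overview of the paper}
In \S\ref{sec:curve} we study the curve $Z$, its map to $\PP^1$ and its quotients.

In \S\ref{sec:maps} we construct independent maps from $Z$ to elliptic curves (Theorems \ref{thm:steinberg} \& \ref{thm:char2}) and to certain abelian varieties of higher dimension (Proposition \ref{prop:general}).

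In \S\ref{sec:specialisation} we show that these maps stay independent on suitable fibres of $u$ (Theorem \ref{thm:specialise}).

In \S\ref{sec:growth} we deduce Theorems \ref{thm:introlegendre} and \ref{thm:introgrowth}.

\subsection{Notation}
All fields have characteristic $p>0$.

\begin{convention}
A {\em function field} is a finitely generated extension $K$ of transcendence degree $1$ of an arbitrary field $k_0$. As $k_0$ is arbitrary, this includes function fields in several variables.
\end{convention}

\begin{tabular}{p{0.18\textwidth}p{0.72\textwidth}}
$k$, $\kb$ & a field and its algebraic closure\\
$q$ & a power of $p$, with $q>2$\\
$e$ & $\gcd(2,q-1)$\\
$G$ & $\PSL_2(\F_q)$, viewed as a group of M\"obius transformations\\
$B$ & the stabiliser of $\infty$ in $G$; it consists of the $q(q-1)/e$ maps $z\mapsto m^2z+b$\\
$U$ & the subgroup of translations in $B$\\
$\St$ & the Steinberg representation, defined by $\Q[\PP^1(\F_q)]=\triv\oplus\St$\\
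$\rk X$ & $\dim_\Q X\otimes\Q$, for an abelian group $X$\\
$m_E(\rho)$ & $\dim\Hom_{\Gal(K^{\rm sep}/K)}(\rho,E(K^{\rm sep})\otimes\C)$
\end{tabular}
\medskip

The permutation representation of a doubly transitive action is the sum of $\triv$ and an absolutely irreducible representation. So $\St$ is absolutely irreducible, and a doubly transitive extension $L/K$ determines an irreducible Artin representation $\rho_L$ of dimension $[L:K]-1$. By Frobenius reciprocity,
\begin{equation}\label{eq:mult}
 m_E(\rho_L)=\rk E(L)/E(K). \tag{$\dagger$}
\end{equation}

\section{A curve with an action of $\PSL_2(\F_q)$}\label{sec:curve}

In this section and the next we fix a field $k$ and an element $c\in k\setminus\{0,1\}$. The two facts that we need about $Z$ are Propositions \ref{prop:monodromy} and \ref{prop:quotient}.

\subsection{The curve}

\begin{definition}
Let
$$
 F(u,v)=(u^q-u)(v^q-v)-c\,(u-v)^{q+1}\in k[u,v],
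$$
and let $Z^\circ$ be the affine curve over $k$ given by $F=0$ and $u\ne v$. On $Z^\circ$ we set
$$
 w=u-v,\qquad s=\frac{v^q-v}{u-v}.
$$
\end{definition}

\begin{lemma}\label{lem:tower}
The curve $Z^\circ$ is smooth and $F$ is absolutely irreducible. The function field of $Z^\circ$ over $\kb$ is the extension of $\kb(s)$ of degree $q(q-1)$ given by
\begin{equation}\label{eq:tower}
 (c-s)\,w^{q-1}=s(s-1),\qquad v^q-v=sw. \tag{$\ddagger$}
\end{equation}
\end{lemma}

\begin{proof}
We have $v^q-v=sw$ and $u^q-u=w(w^{q-1}+s-1)$, so
$$
 F=w^2\big(s(s-1)-(c-s)w^{q-1}\big).
$$
Thus $Z^\circ$ is given by \eqref{eq:tower} and $w\ne0$. As $c(c-1)\ne0$, the function $c-s$ does not vanish on $Z^\circ$, and hence neither does $s(s-1)$. So \eqref{eq:tower} exhibits $Z^\circ$ as a finite \'etale cover, of degree $q(q-1)$, of the affine $s$-line with $0,1,c$ removed. In particular it is smooth.

Over $\kb$, the function $s(s-1)/(c-s)$ has a simple pole at $s=c$. The first equation therefore defines an extension of degree $q-1$ that is totally ramified there, and $w$ has a simple pole at the place above $s=c$. So does $sw$, as $c\ne0$. The second equation then defines an extension of degree $q$ that is totally ramified at this place. Hence $Z^\circ$ is geometrically integral. Finally, $F(u,u)\ne0$, so $F$ is not divisible by $u-v$ and is absolutely irreducible.
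\end{proof}

\begin{notation}
We write $M=k(u,v)$ for the function field of $Z^\circ$ over $k$, and $Z$ for the smooth projective model of $Z^\circ$ over $\kb$.
\end{notation}

\begin{lemma}\label{lem:action}
The group $G$ acts faithfully on $Z$ by $(u,v)\mapsto(g(u),g(v))$, and the action is defined over $k(\F_q)$. The genus of $Z$ is $q^2-q-1$.
\end{lemma}

\begin{proof}
The closure of $Z^\circ$ in $\PP^1\times\PP^1$ is
$$
 (u_0^qu_1-u_0u_1^q)(v_0^qv_1-v_0v_1^q)=c\,(u_0v_1-u_1v_0)^{q+1}.
$$
Each of the three brackets is a determinant that is invariant under $\mathrm{SL}_2(\F_q)$. This gives the action, which is faithful because $u$ is non-constant.

The closure has bidegree $(q+1,q+1)$, and so has arithmetic genus $q^2$. On it, $u=v$ if and only if one of $u,v$ lies in $\PP^1(\F_q)$. The points outside $Z^\circ$ are therefore the $q+1$ points $(a,a)$ with $a\in\PP^1(\F_q)$. They form one $G$-orbit, and $(0,0)$ is a node because $F=uv+(\text{terms of degree}\ge3)$. The genus is thus $q^2-(q+1)$.
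\end{proof}

\subsection{The map to $\PP^1$}

\begin{proposition}\label{prop:monodromy}
As a polynomial in $v$ over $\kb(u)$, $F$ is separable of degree $q+1$, and its Galois group is doubly transitive.
\end{proposition}

\begin{proof}
Expanding $(u-v)^{q+1}=(u^q-v^q)(u-v)$ gives
$$
 F=-c\,v^{q+1}+(u^q-u+cu)\,v^q+(cu^q-u^q+u)\,v-c\,u^{q+1}.
$$
This is irreducible by Lemma \ref{lem:tower} and has non-zero derivative, so it is separable with transitive Galois group. Its Newton polygon at $u=0$ has vertices $(0,q+1)$, $(1,1)$ and $(q+1,0)$. Over $\kb((u))$ it is therefore the product of a linear factor and an irreducible factor of degree $q$. A decomposition group at $u=0$ thus fixes one root and is transitive on the others.
\end{proof}

\begin{remark}\label{rem:gonality}
The curve $Z$ has no map to $\PP^1$ of degree less than $q$, so it cannot be used in the same way to produce large ranks in bounded degree. Indeed, a non-constant function $f$ of degree $n\le q$ does not lie in $\kb(u)$, so $\kb(Z)=\kb(u,f)$ by double transitivity. The Castelnuovo--Severi inequality then gives $q^2-q-1\le q(n-1)$, whence $n\ge q$.
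\end{remark}

\subsection{Quotients}

\begin{proposition}\label{prop:quotient}
\leavevmode
\begin{enumerate}
\item If $p$ is odd, then $Z/B$ is the elliptic curve $E:y^2=x(x+1)(x+c)$, and the quotient map is
$$
 P=\big(-s,\ (c-s)\,w^{(q-1)/2}\big)\in E(M).
$$
\item If $p=2$, then $Z/B$ is the $s$-line.
\item In both cases, $Z/G$ has genus $0$.
\end{enumerate}
\end{proposition}

\begin{proof}
The map $z\mapsto m^2z+b$ fixes $s$ and multiplies $w$ by $m^2$. So $B$ fixes the field $\kb(s,w^{(q-1)/e})$. By Lemma \ref{lem:tower}, $\kb(Z)$ has degree $q(q-1)/e=|B|$ over this field, which is therefore the fixed field of $B$. When $p=2$ it is $\kb(s)$, proving (2). When $p$ is odd it is generated by $x=-s$ and $y=(c-s)w^{(q-1)/2}$, and \eqref{eq:tower} gives
$$
 y^2=s(s-1)(c-s)=x(x+1)(x+c),
$$
proving (1).

For $p=2$, (3) follows from (2). For odd $p$, the curve $Z/G$ has genus at most $1$ by (1). If it had genus $1$, the separable map $Z/B\to Z/G$ would be an isogeny for a suitable choice of origins, and hence Galois. Then $B$ would be normal in $G$. This is impossible, since $B$ is a non-trivial point stabiliser in a faithful transitive action.
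\end{proof}

\section{Independent maps to elliptic curves}\label{sec:maps}

We now use the representation theory of $G$ to turn one non-constant map out of $Z$ into many independent ones.

\begin{notation}
For an abelian variety $A/k$ we write
$$
 \Lambda(A)=\big(\Mor(Z,A)/A(\kb)\big)\otimes\Q .
$$
This is a finite dimensional representation of $G$, and a morphism has non-zero class in it if and only if it is non-constant. As $k$ is algebraically closed in $M$, it contains $(A(M)/A(k))\otimes\Q$.
\end{notation}

\begin{lemma}\label{lem:invariants}
For every abelian variety $A/k$ we have $\Lambda(A)^G=0$.
\end{lemma}

\begin{proof}
For a morphism $\phi:Z\to A$, the sum $\sum_{g\in G}\phi\circ g$ factors through $Z/G$. It is therefore constant, by Proposition \ref{prop:quotient}(3). So the projector onto the $G$-invariants vanishes on $\Lambda(A)$.
\end{proof}

\subsection{Odd characteristic}

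\begin{notation}
Let $p$ be odd, and let $E$ and $P$ be as in Proposition \ref{prop:quotient}. For $a\in\F_q$, let $g_a\in G$ be the map $z\mapsto1/(a-z)$ and set $P_a=P\circ g_a$. We also set $P_\infty=P$. Explicitly,
$$
 x(P_a)=-\frac{(v^q-v)(a-u)}{(u-v)(a-v)^q}.
$$
\end{notation}

\begin{theorem}\label{thm:steinberg}
Let $p$ be odd and $E:y^2=x(x+1)(x+c)$.
\begin{enumerate}
\item The $q$ morphisms $P_a:Z\to E$, for $a\in\F_q$, form a basis of a subrepresentation of $\Lambda(E)$ isomorphic to $\St$.
\item $\rk E(M)/E(k)\ge q/[k(\F_q):k]$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) As $P$ is $B$-invariant, $P\circ g$ depends only on the point $a=g^{-1}(\infty)$, and equals $P_a$. Hence $a\mapsto P_a$ identifies the span $W$ of the $q+1$ classes $P_a$ with a quotient of $\Q[\PP^1(\F_q)]=\triv\oplus\St$. Now $W\ne0$ because $P$ is non-constant, and $W^G=0$ by Lemma \ref{lem:invariants}. Since $\St$ is irreducible, $W\simeq\St$. Thus, up to scalars, the only relation in $W$ is $\sum_{a\in\PP^1(\F_q)}P_a=0$, and omitting $P_\infty$ leaves a basis.

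(2) The group $\Gal(k(\F_q)/k)=\Gal(M(\F_q)/M)$ permutes the points $P_a\in E(M(\F_q))$ according to its action on $a\in\F_q$. The sums of the $P_a$ over its orbits lie in $E(M)$, and are independent modulo constants by (1). There are at least $q/[k(\F_q):k]$ orbits.
\end{proof}

\begin{remark}\label{rem:cm}
If $\F_q\subset k$, the multiplicity space of $\St$ in $(E(M)/E(k))\otimes\Q$ is a non-zero vector space over the division algebra $\End_k(E)\otimes\Q$. The bound in (2) can then be multiplied by $\rk\End_k(E)$.
\end{remark}

\subsection{Other abelian varieties, and characteristic $2$}

For $N$ prime to $p$, let $Y_N$ be the curve
$$
 (c-s)\,r^N=s(s-1).
$$
When $p$ is odd, solving for $s$ shows that it is birational to $y^2=r^{2N}+(4c-2)r^N+1$.

\begin{proposition}\label{prop:general}
Suppose that $\F_q\subset k$ and $N\mid q-1$. If $A/k$ is an abelian variety that receives a non-constant rational map from $Y_N$ over $k$, then
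$$
 \rk A(M)/A(k)\ge (q-1)/e.
$$
\end{proposition}

\begin{proof}
By \eqref{eq:tower}, setting $r=w^{(q-1)/N}$ gives a non-constant map $Z^\circ\to Y_N$. So $W=(A(M)/A(k))\otimes\C$ is a non-zero representation of $G$, and $W^G=0$ by Lemma \ref{lem:invariants}. The conjugates of $U$ generate $G$, so $U$ acts non-trivially on $W$, and some non-trivial character of $U\simeq\F_q$ occurs in $W$. So do all its conjugates under $B$. There are $(q-1)/e$ of these, since $B$ acts on $U$ through multiplication by the non-zero squares.
\end{proof}

\begin{theorem}\label{thm:char2}
Let $p=2$, let $q$ be a power of $4$ with $\F_q\subset k$, and suppose that $c=b^2$ with $b\in k$. The elliptic curve
$$
 E_b:\quad Y^2+XY=X^3+b^2X^2+(b^4+b^3)X
$$
has $j$-invariant $(b^4+b^3)^{-2}$, and $\rk E_b(M)/E_b(k)\ge q-1$.
\end{theorem}

\begin{proof}
The equation has $c_4=1$ and discriminant $(b^4+b^3)^2$, which is non-zero as $c\ne0,1$. Since $3\mid q-1$, by Proposition \ref{prop:general} it is enough to find a non-constant map $Y_3\to E_b$.

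On $Y_3$ we have $s^2+(1+r^3)s=cr^3$. Put $\eta=s/(1+r^3)$ and $\xi=(r^2+1)/(r^2+r+1)$. Then $\xi+1=r/(r^2+r+1)$, and
$$
 \eta^2+\eta=\frac{c\,r^3}{(1+r^3)^2}=\frac{c\,(\xi+1)^3}{\xi}=b^2\Big(\xi^2+\xi+1+\frac1\xi\Big).
$$
With $\eta'=\eta+b\xi$ and $X=(b^2+b)\xi$, this reads
$$
 \eta'^2+\eta'=X+b^2+\frac{b^4+b^3}{X}.
$$
Multiplying by $X^2$ shows that $(X,X\eta')$ is a point of $E_b$. It is non-constant because $\xi$ is.
\end{proof}

\section{Specialisation}\label{sec:specialisation}

In this section $k=K$ is a function field. We pass from maps $Z\to A$ to points of $A$ over the fibres of $u$. The argument combines Hilbert irreducibility with the height method of Dem'janenko and Manin (see \cite[\S5.2]{Ser}).

We write $h$ for the absolute logarithmic height on $\bar K$ attached to the places of $K/k_0$.

\begin{lemma}\label{lem:hilbert}
Let $K_1/K$ be a finite separable extension. There are $u_0\in K$ of arbitrarily large height for which $F(u_0,v)$ is separable, with doubly transitive Galois group over $K_1$.
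\end{lemma}

\begin{proof}
The field $K$ is Hilbertian. Thus, given finitely many separable polynomials over $K_1(x)$, there is a non-zero $x_0\in K$ at which they all specialise to separable polynomials over $K_1$ with the same Galois groups, as permutation groups \cite[Theorem 13.4.2, Corollary 12.2.3, Lemma 13.1.1]{FJ}.

Choose $t\in K$ transcendental over $k_0$, so that $h(t)>0$, and let $n\ge1$. Apply the above to $F(t^nx,v)$ and $F(t^n/x,v)$, whose Galois groups are doubly transitive by Proposition \ref{prop:monodromy}. Both $t^nx_0$ and $t^n/x_0$ are then suitable values of $u_0$. Their product is $t^{2n}$, so one of them has height at least $n\,h(t)$.
\end{proof}

\begin{lemma}\label{lem:heights}
Let $A/K$ be an abelian variety, and let $\psi_1,\dots,\psi_n:Z\to A$ be independent in $\Lambda(A)$. If $z\in Z^\circ(\bar K)$ and $h(u(z))$ is large enough, then $\psi_1(z),\dots,\psi_n(z)$ are linearly independent.
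\end{lemma}

\begin{proof}
Fix a symmetric ample line bundle $\mathcal L$ on $A$, with canonical height $\hat h$. Heights on a curve are asymptotically proportional to the degrees of the corresponding line bundles \cite[Ch.~4, \S3 and Ch.~5, \S3]{Lan}. So for every morphism $\psi:Z\to A$,
$$
 \frac{\hat h(\psi(z))}{h(u(z))}\longrightarrow\frac{\deg\psi^*\mathcal L}{q+1}\qquad\text{as }h(u(z))\to\infty .
$$
In particular, $\psi\mapsto\deg\psi^*\mathcal L$ is a quadratic form on the group generated by the $\psi_i$. It takes integer values, which are positive on non-constant morphisms, so it is positive definite. Applying the limit to the $\psi_i$ and the $\psi_i+\psi_j$, we see that the height pairing matrix of the points $\psi_i(z)$, divided by $h(u(z))$, tends to an invertible matrix. It is therefore invertible once $h(u(z))$ is large.
\end{proof}

\begin{theorem}\label{thm:specialise}
Let $A$ be an abelian variety over a function field $K$, and suppose that $\rk A(M)/A(K)\ge n$. Then there are infinitely many doubly transitive extensions $L/K$ of degree $q+1$ with
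$$
 \rk A(L)/A(K)\ge n.
$$
\end{theorem}

\begin{proof}
Choose $\phi_1,\dots,\phi_n\in A(M)$ that are independent modulo $A(K)$. Their traces from $M$ to $K(u)$ lie in $A(K(u))=A(K)$. The points
$$
 \psi_i=(q+1)\phi_i-\Tr_{M/K(u)}\phi_i\ \in A(M)
$$
are thus independent in $\Lambda(A)$ and have trace zero. As $Z^\circ$ is smooth, they are $K$-morphisms $Z^\circ\to A$.

Let $K_1/K$ be any finite separable extension, and take $u_0$ of large height as in Lemma \ref{lem:hilbert}. Let $v_0$ be a root of $F(u_0,v)$, and put $L=K(v_0)$ and $z=(u_0,v_0)\in Z^\circ(L)$. The extension $L/K$ is doubly transitive of degree $q+1$, and $L$ does not embed in $K_1$. By Lemma \ref{lem:heights}, the points $\psi_i(z)\in A(L)$ are linearly independent.

The conjugates of $z$ make up the whole fibre of $u:Z\to\PP^1$ above $u_0$. Hence $\Tr_{L/K}\psi_i(z)$ is the value of $\Tr_{M/K(u)}\psi_i$ at $u_0$, which is zero. A linear combination of the $\psi_i(z)$ that lies in $A(K)$ is therefore killed by $q+1$, and so is the trivial combination. This proves the bound. As $K_1$ was arbitrary, there are infinitely many such $L$.
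\end{proof}

\section{Growth of ranks}\label{sec:growth}

It remains to put the pieces together.

\subsection{Doubly transitive extensions}

\begin{theorem}\label{thm:legendre}
Let $K$ be a function field of odd characteristic $p$, let $q>1$ be a power of $p$, and let $E:y^2=x(x+1)(x+c)$ with $c\in K\setminus\{0,1\}$. There are infinitely many doubly transitive extensions $L/K$ of degree $q+1$ such that
$$
 \rk E(L)/E(K)\ge q/[K(\F_q):K].
$$
\end{theorem}

\begin{proof}
Apply Theorem \ref{thm:specialise} to the bound in Theorem \ref{thm:steinberg}(2).
\end{proof}

\begin{remark}
If $c$ is algebraic over $\F_p$ and $\overline\F_p\subset K$, Remark \ref{rem:cm} improves the bound to $2q=2[L:K]-2$. Similarly, Proposition \ref{prop:general} gives the bound $(q-1)/2$ for every non-zero isogeny factor of the Jacobian of $y^2=r^{2N}+(4c-2)r^N+1$, provided that $\F_q\subset K$ and $N\mid q-1$.
\end{remark}

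\subsection{Arbitrary elliptic curves}

\begin{lemma}\label{lem:normalform}
Let $E$ be an elliptic curve over a field $K$.
\begin{enumerate}
\item If $p$ is odd, there is a separable extension $K'/K$ of degree at most $12$ over which $E$ is isomorphic to $y^2=x(x+1)(x+c)$ for some $c\in K'\setminus\{0,1\}$.
\item If $p=2$ and $j(E)\ne0$, there is a separable extension $K'/K$ of degree at most $8$ over which $E$ is isogenous to $E_b$ for some $b\in K'\setminus\{0,1\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Over $K(E[2])$ the curve is $y^2=(x-e_1)(x-e_2)(x-e_3)$. Adjoin a square root of $e_1-e_2$, and take $c=(e_1-e_3)/(e_1-e_2)$.

(2) Adjoin a root $b$ of the separable polynomial $T^4+T^3+j(E)^{-1}$. Then $j(E_b)=j(E)^2$ is the $j$-invariant of the Frobenius twist $E^{(2)}$. As it is non-zero, $E_b$ and $E^{(2)}$ become isomorphic over a separable extension of degree at most $2$.
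\end{proof}

\begin{theorem}\label{thm:growth}
Let $E$ be an elliptic curve over a function field $K$ of characteristic $p$, with $j(E)\ne0$ if $p=2$. Put $\ell(x)=1$ if $\overline\F_p\subset K$, and $\ell(x)=\log_px$ otherwise.
\begin{enumerate}
\item For all sufficiently large $d$ there is a separable extension $L/K$ of degree at most $d$ with
$$
 \rk E(L)/E(K)\ge\frac{d}{17p\,\ell(d)}.
$$
\item There are irreducible Artin representations $\rho$ over $K$ of arbitrarily large dimension with
$$
 m_E(\rho)\ge\frac{\dim\rho}{12\,\ell(\dim\rho)}.
$$
\end{enumerate}
\end{theorem}

\begin{proof}
Let $q$ run over the powers of $p$ if $p$ is odd, and over the powers of $4$ if $p=2$. Set $(\delta,n_q)=(12,q)$ in the first case and $(\delta,n_q)=(8,q-1)$ in the second. With $K'$ as in Lemma \ref{lem:normalform}, the field $K_q=K'(\F_q)$ is a separable extension of $K$ of degree at most $\delta\,\ell(q)$. Ranks and multiplicities are unchanged by isogenies. So Theorems \ref{thm:steinberg}, \ref{thm:char2} and \ref{thm:specialise} give a doubly transitive extension $L_q/K_q$ of degree $q+1$ with
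$$
 \rk E(L_q)/E(K_q)\ge n_q .
$$

(1) Take the largest $q$ with $\delta\,\ell(q)(q+1)\le d$, and put $L=L_q$. By maximality, $d<12\,\ell(pq)(pq+1)$ if $p$ is odd, and $d<8\,\ell(4q)(4q+1)$ if $p=2$. As $q\le d$, in both cases $d\le(16+o(1))\,p\,\ell(d)\,n_q$ as $d\to\infty$. The bound follows.

(2) Let $\sigma=\rho_{L_q}$. This is an irreducible Artin representation over $K_q$ of dimension $q$, and $m_E(\sigma)\ge n_q$ by \eqref{eq:mult}. Write its induction to $K$ as a sum of irreducible representations, $\Ind\sigma=\bigoplus_i\rho_i$, with repetitions allowed. By Frobenius reciprocity, each $\rho_i$ contains $\sigma$ on restriction, so $\dim\rho_i\ge q$. Moreover,
$$
 \sum_i m_E(\rho_i)=m_E(\sigma)\ge n_q\qquad\text{and}\qquad\sum_i\dim\rho_i=q\,[K_q:K]\le\delta\,q\,\ell(q).
$$
Since $n_q/(\delta q)\ge1/12$, some $\rho_i$ satisfies
$$
 m_E(\rho_i)\ \ge\ \frac{\dim\rho_i}{12\,\ell(q)}\ \ge\ \frac{\dim\rho_i}{12\,\ell(\dim\rho_i)}.
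$$
Letting $q\to\infty$ completes the proof.
\end{proof}

\end{document}
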